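# A short proof of cluster-size decay in high-density long-range percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For high-density long-range percolation on $\mathbb Z^d$ with $\alpha>1+1/d$, Jorritsma, Komjáthy and Mitsche determined the tail of the non-giant clusters, the size of the second-largest cluster in a box, and the density of the giant. We give a short, self-contained proof of their whole theorem. We condition on the long edges and show that gluing their endpoints cannot increase the Peierls sum. The upper bounds then follow from the classical contour count, with no assumption on the decay of the long edges.

## 1. Introduction

Fix $d\ge2$, $\alpha>1$, $p\in(0,1]$ and $\beta>0$, and put $\zeta=(d-1)/d$. Each pair $\{x,y\}\subset\mathbb Z^d$ is an open edge, independently, with probability $p_{y-x}$, where
$$p_z=p\,\bigl(1\wedge\beta/\|z\|_2\bigr)^{d\alpha}.$$

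A *cube of side $L$* is a translate of $\{1,\dots,L\}^d$. In the open graph induced on a cube $\Lambda$, let $C_\Lambda(x)$ be the cluster of $x$. Let $C^{(1)}_\Lambda$ and $C^{(2)}_\Lambda$ be the two largest clusters, with ties broken arbitrarily. For the cube $\Lambda_n=\mathbb Z^d\cap[-n^{1/d}/2,n^{1/d}/2)^d$ we write the subscript $n$.

The cluster of $x$ in $\mathbb Z^d$ is $C(x)$. The infinite cluster is unique [1], so for $n=\infty$ the event $\{|C_n(0)|\ge k,\ 0\notin C_n^{(1)}\}$ means $\{k\le|C(0)|<\infty\}$.

**Theorem 1.** *Let $\alpha>1+1/d$ and $p\wedge\beta<1$. Suppose that $\beta$ is sufficiently large in terms of $p$ and $d$, or that $p(1\wedge\beta)^{d\alpha}$ is sufficiently close to $1$ in terms of $d$. Then there are $A,\delta>0$ such that the following hold.*

1. *For all large $n$,*
$$\mathbb P\bigl(A^{-1}(\log n)^{1/\zeta}\le|C_n^{(2)}|\le A(\log n)^{1/\zeta}\bigr)\ge1-n^{-\delta}.$$
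2. *For all large $k$ and all $n$ with $2\cdot10^dk\le n\le\infty$,*
$$e^{-Ak^\zeta}\le\mathbb P\bigl(|C_n(0)|\ge k,\ 0\notin C_n^{(1)}\bigr)\le e^{-k^\zeta/A}.$$
3. *$|C_n^{(1)}|/n\to\mathbb P(|C(0)|=\infty)$ in probability.*

This is Theorem 1.2 of Jorritsma, Komjáthy and Mitsche [7], with two small improvements. The threshold for $\beta$ does not depend on $\alpha$. For large $k$, the range in part 2 contains their range $n(\log n)^{-2/\zeta}\ge k$.

### Previous work

For nearest-neighbour percolation at high density, the surface-order upper bound goes back to Kunz and Souillard [9]. With long edges, a cluster can consist of many distant pieces.

The proof in [7] splits a cluster into lattice-connected blocks and sums over spanning trees on the blocks. A separate analysis of holes handles blocks that surround most of the box. A giant is obtained by renormalisation, stochastic domination and a large-deviation theorem from [3]. Two propositions of the companion paper [8] then supply the cluster-size tail, the lower bounds and the law of large numbers.

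The simplest later treatment that I know is by Moreno Alonso and Komjáthy [11, Theorem 1.3]. They streamline the combinatorics of [7] and extend it to transitive graphs of polynomial growth, with edge probabilities $1-e^{-\beta J}$, large $\beta$ and $\alpha>1+1/d$. Their argument is in infinite volume and does not treat the finite-box statements.

There are also general theorems nearby. Easo, Severo and Tassion [6] bound the number of minimal cutsets in uniformly percolating graphs; their result suggested the conditioning used below. Diskin, Easo, Radhakrishnan, Sudakov and Tassion [4] prove supercritical sharpness on locally finite transitive graphs. An isoperimetric criterion for finite weighted graphs is quoted in [13] and used there to bound the probability that two vertices lie in different large clusters. None of these results is used here.

### What is new

The contribution is the proof. Its key step is Lemma 2, a one-paragraph induction showing that gluing vertices preserves the Peierls condition. This replaces the enumeration of blocks and spanning trees. An average over a second vertex replaces the analysis of holes. One argument covers both density regimes and all box sizes, without renormalisation.

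We use three classical facts:

- the Loomis–Whitney inequality;
- the fact that unit squares generate the cycle space of a lattice cube modulo 2;
- the ergodic theorem.

The upper bounds use no decay of $p_z$, so they also confirm the conjecture stated after Remark 1.4 of [7]. Like [7], we treat only the high-density regime.

## 2. Gluing does not increase the Peierls sum

Let $H$ be a finite connected graph. For a vertex set $U$, the *cut* $\partial U$ is the set of edges of $H$ with exactly one endpoint in $U$. Since $H$ is connected, the cut determines its two *sides* $U$ and $U^c$. It *separates* two vertices if they lie on different sides.

We have $\partial U\,\triangle\,\partial U'=\partial(U\triangle U')$. So the symmetric difference of two cuts is a cut, and it separates a pair if and only if exactly one of the two cuts does.

Let $F$ be any set of pairs of vertices, which we think of as glued. An *$F$-cut* is a cut of $H$ that separates no pair in $F$. An *$F$-bond* is an inclusion-minimal nonempty $F$-cut. When $F=\varnothing$ we just say *bond*. We note:

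$(*)$ *Every $F$-cut separating $x$ and $y$ contains an $F$-bond separating $x$ and $y$.*

Indeed, inside the given cut take a minimal $F$-cut $\Pi$ separating $x$ and $y$. If $\Pi$ properly contained a nonempty $F$-cut $\Gamma$, then one of the smaller $F$-cuts $\Gamma$ and $\Pi\setminus\Gamma$ would separate $x$ and $y$.

Give each edge a weight $w_e\ge0$, and set
$$w(\Pi)=\prod_{e\in\Pi}w_e,\qquad Z_F(x,y)=\sum_{\substack{\Pi\text{ an }F\text{-bond}\\ \text{separating }x,y}}w(\Pi).$$

**Lemma 2 (gluing).** *If $Z_\varnothing(x,y)\le1$ for all $x,y$, then $Z_F(x,y)\le1$ for all $F$ and all $x,y$.*

*Proof.* Assume the conclusion for $F$, and let $F'$ be obtained by adding one pair $\{u,v\}$. Let $\Pi$ be an $F'$-bond separating $x$ and $y$. By $(*)$ it contains an $F$-bond $\Gamma$ separating $x$ and $y$.

- If $\Gamma$ does not separate $u$ and $v$, then it is an $F'$-cut. By minimality, $\Pi=\Gamma$.
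- If $\Gamma$ separates $u$ and $v$, then so does the $F$-cut $\Pi\setminus\Gamma$. By $(*)$, this cut contains an $F$-bond $\Gamma'$ separating $u$ and $v$. The disjoint union $\Gamma\cup\Gamma'$ is an $F'$-cut. By minimality, $\Pi=\Gamma\cup\Gamma'$.

Summing over the $F$-bonds $\Gamma$ that separate $x$ and $y$ gives
$$Z_{F'}(x,y)\le\sum_{\Gamma\text{ not separating }u,v}w(\Gamma)+\sum_{\Gamma\text{ separating }u,v}w(\Gamma)\,Z_F(u,v)\le Z_F(x,y)\le1.\qquad\square$$

Repairing one violated parity constraint at a time is also how Dumer, Kovalev and Pryadko [5] count irreducible words of sparse codes. Here each repair adds a whole bond, so the distance between $u$ and $v$ plays no role.

## 3. Cuts of a cube

Fix an integer $R\ge1$. A *short edge* is a pair $\{x,x+je_i\}$, where $1\le j\le R$ and $e_i$ is a coordinate vector. It is a *lattice edge* if $j=1$. Put
$$\kappa=1-2^{-1/d},\qquad \Delta=d(2R+1)^d,\qquad K=(2\Delta/\kappa)^2.$$

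Let $\Lambda$ be a cube of side $L>R$, and let $H$ be the graph of all short edges in $\Lambda$. For a cut $\Pi$ of $H$, let $m(\Pi)$ be the number of its lattice edges. A short edge lies in $\Pi$ exactly when its straight segment contains an odd number of lattice edges of $\Pi$. So a cut is determined by its lattice edges, and $m(\Pi)\ge1$ if $\Pi\neq\varnothing$.

The next lemma uses known arguments. Part (a) follows [3], and part (b) is a one-dimensional version of a count in [7]. Part (c) is the Peierls count, with the parity argument of Babson–Benjamini and Timár [2, 12].

**Lemma 3.**

- (a) *If the smaller side of a cut $\Pi$ has $a$ vertices, then $m(\Pi)\ge\kappa a^\zeta$.*
- (b) *Every cut satisfies $|\Pi|\ge R\,m(\Pi)/4$.*
- (c) *Two given vertices $x,y$ are separated by at most $K^m$ bonds with $m(\Pi)=m$.*

*Proof.* (a) Let $U$ be the smaller side, so that $L\ge(2a)^{1/d}$. The Loomis–Whitney inequality [10] says that the sizes of the projections of $U$ onto the $d$ coordinate hyperplanes have product at least $a^{d-1}$. So in some coordinate direction, at least $a^\zeta$ lines of $\Lambda$ meet $U$. At most $a/L\le2^{-1/d}a^\zeta$ of these lines lie entirely in $U$. Each of the others contains a lattice edge of $\Pi$.

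(b) Given a lattice edge $uv\in\Pi$, choose $R+1$ consecutive vertices of $\Lambda$ on its line, including $u$ and $v$. For each of the other $R-1$ vertices $z$, exactly one of the short edges $zu$ and $zv$ lies in $\Pi$. Together with $uv$, this gives $R$ edges of $\Pi$ that are parallel to $uv$ and share an endpoint with it. A short edge shares an endpoint with at most four parallel lattice edges, so it is counted at most four times.

(c) Call two lattice edges *close* if their midpoints are at $\ell^\infty$-distance at most $R$. Each lattice edge is close to at most $\Delta$ others. We claim that the lattice edges of a bond $\Pi$ are connected under this relation.

Otherwise they split into nonempty sets $\Gamma_1,\Gamma_2$, with no edge of one close to an edge of the other. A unit square contains an even number of edges of $\Pi$, and these all lie in the same $\Gamma_i$. So $\Gamma_1$ meets every unit square evenly, and hence every lattice cycle evenly. Therefore $\Gamma_1$ is the set of lattice edges of a cut $\Pi'$. (One side consists of the vertices reached from a fixed corner by a lattice path using an odd number of edges of $\Gamma_1$.)

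If $e\in\Pi'$, its segment contains an odd number of edges of $\Gamma_1$. It then contains no edge of $\Gamma_2$, so $e\in\Pi$. Thus $\varnothing\ne\Pi'\subsetneq\Pi$, which contradicts minimality and proves the claim.

Now fix a self-avoiding lattice path from $x$ to $y$. Let $\Pi$ be a bond separating $x$ and $y$ with $m(\Pi)=m$. Its smaller side contains $x$ or $y$, and by (a) it has at most $(m/\kappa)^2$ vertices. So $\Pi$ contains one of the first or last $\lfloor(m/\kappa)^2\rfloor$ edges of the path.

At most $\Delta^{2m}$ connected sets of $m$ lattice edges contain a given edge, because each is traced by a walk around a spanning tree. The number of bonds is therefore at most $2(m/\kappa)^2\Delta^{2m}\le K^m$, where we used $2m^2\le4^m$. $\square$

## 4. The main estimate

In this section the edges are independent, and their probabilities are arbitrary apart from one assumption.

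**(HD)** *For some $R\ge1$, every short edge is closed with probability at most $q$, where $q^{R/4}\le1/(8K)$.*

Both regimes of Theorem 1 satisfy (HD).

- For large $\beta$, take $q=1-p$. Since $K$ is polynomial in $R$, the inequality holds for some $R=R(p,d)$. Then (HD) holds for all $\beta\ge R$.
- If $p(1\wedge\beta)^{d\alpha}$ is close to $1$, take $R=1$ and $q=1-p(1\wedge\beta)^{d\alpha}$.

**Proposition 4.** *Assume (HD). For every cube $\Lambda$ of side greater than $R$, every $x\in\Lambda$ and every $s\ge1$,*
$$\mathbb P\bigl(|C_\Lambda(x)|\ge|\Lambda|/2\bigr)\ge1/2,\tag{1}$$
$$\mathbb P\bigl(|C_\Lambda(x)|=s,\ x\notin C^{(1)}_\Lambda\bigr)\le3ds\,4^{-\kappa s^\zeta}.\tag{2}$$

*Proof.* Let $H$ be as in Section 3, and let $F$ be the set of open edges in $\Lambda$ that are not short. Then $F$ is independent of the states of the edges of $H$.

Give lattice edges weight $1/(2K)$ and all other short edges weight $1$, so that $w(\Pi)=(2K)^{-m(\Pi)}$. Lemma 3(c) gives $Z_\varnothing\le\sum_{m\ge1}2^{-m}=1$. By Lemma 2, $Z_F\le1$ for every value of $F$.

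Call a cut *closed* if all its edges are closed. By Lemma 3(b) and (HD), a given cut $\Pi$ is closed with probability at most
$$q^{Rm(\Pi)/4}\le4^{-m(\Pi)}w(\Pi).$$
Let $S_t(y)$ be the event that some closed $F$-bond $\Pi$ with $m(\Pi)\ge t$ separates $x$ and $y$. Conditioning on $F$ and taking a union bound gives
$$\mathbb P(S_t(y))\le4^{-t}\,\mathbb E\,Z_F(x,y)\le4^{-t}.\tag{3}$$

Write $C=C_\Lambda(x)$. No open edge in $\Lambda$ leaves $C$, so $\partial C$ is a closed $F$-cut. By $(*)$, the event $S_1(y)$ holds for every $y\in\Lambda\setminus C$. Hence $\mathbb E|\Lambda\setminus C|\le|\Lambda|/4$, and Markov's inequality gives (1).

For (2), suppose that $|C|=s$ and $C\ne C_\Lambda^{(1)}$. Delete the vertices of $C$ from the graph $H\cup F$, and let $D$ be the largest remaining component. One of the remaining components contains $C_\Lambda^{(1)}$, so $|D|\ge s$. Each of them contains a lattice neighbour of $C$, so there are at most $2ds$ of them. Therefore
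$$|\Lambda|\le s+2ds|D|\le3ds|D|.$$

Let $y\in D$. By $(*)$, some $F$-bond $\Pi\subseteq\partial C$ separates $x$ and $y$. Any edge of $H\cup F$ joining the two sides of $\Pi$ lies in $\Pi$, so it has exactly one endpoint in $C$. Since $C$ and $D$ induce connected subgraphs of $H\cup F$, it follows that $C$ lies on one side and $D$ on the other.

Both sides thus have at least $s$ vertices, and Lemma 3(a) gives $m(\Pi)\ge t:=\kappa s^\zeta$. So $S_t(y)$ holds for at least $|\Lambda|/(3ds)$ vertices $y$. By (3), the expected number of such vertices is at most $4^{-t}|\Lambda|$. Markov's inequality gives (2). $\square$

## 5. Proof of Theorem 1

### Upper bounds

Sum (2) over $s\ge k$. Since $4>e$, for all $k\ge k_0(d)$, all cubes $\Lambda$ of side greater than $R$ and all $x\in\Lambda$,
$$\mathbb P\bigl(|C_\Lambda(x)|\ge k,\ x\notin C_\Lambda^{(1)}\bigr)\le e^{-\kappa k^\zeta}.\tag{4}$$

Almost surely there are arbitrarily long open lattice paths, so $|C_n^{(1)}|\to\infty$. If $C(0)$ is finite, then $C_n(0)=C(0)\ne C_n^{(1)}$ for all large $n$. Fatou's lemma and (4) therefore give
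$$\mathbb P(k\le|C(0)|<\infty)\le e^{-\kappa k^\zeta}.\tag{5}$$
Together, (4) and (5) prove the upper bound in part 2.

For part 1, take $k=\lceil(2\kappa^{-1}\log n)^{1/\zeta}\rceil$ in (4) and sum over $x\in\Lambda_n$. This gives
$$\mathbb P\bigl(|C_n^{(2)}|\ge(2\kappa^{-1}\log n)^{1/\zeta}\bigr)=O(1/n).\tag{6}$$

### Lower bounds

As in [8], we isolate a cube. Put $J_z=-\log(1-p_z)$. The assumption $p\wedge\beta<1$ gives $p_z<1$ for all $z\neq0$. Since also $d\alpha>d+1$,
$$M:=\sum_{z\ne0}\|z\|_1J_z<\infty.$$
This is the only use of these two assumptions.

Let $Q$ be a cube of side $\ell$. At most $\|z\|_1\ell^{d-1}$ vertices $x\in Q$ satisfy $x+z\notin Q$. Call $Q$ *isolated* if no open edge joins it to $\mathbb Z^d\setminus Q$. Then
$$\sum_{x\in Q,\,y\notin Q}J_{y-x}\le M\ell^{d-1},\qquad\text{so}\qquad\mathbb P(Q\text{ is isolated})\ge e^{-M\ell^{d-1}}.\tag{7}$$

*Part 2.* Let $\ell=\lceil(2k)^{1/d}\rceil$, which exceeds $R$ for large $k$. Put
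$$Q=\mathbb Z^d\cap[-\ell/2,\ell/2)^d,\qquad Q'=\mathbb Z^d\cap[\ell/2,5\ell/2)^d.$$
These cubes are disjoint. They lie in $\Lambda_n$ because $(5\ell)^d\le2\cdot10^dk\le n$. The three events
$$|C_Q(0)|\ge|Q|/2,\qquad |C^{(1)}_{Q'}|\ge|Q'|/2,\qquad Q\text{ is isolated}$$
depend on disjoint sets of edges. By (1) and (7), they all hold with probability at least $\frac14e^{-M\ell^{d-1}}$, which is at least $e^{-Ak^\zeta}$ for a suitable $A$.

When they hold,
$$k\le|C_n(0)|\le|Q|<|Q'|/2\le|C^{(1)}_{Q'}|.$$
So $C_n(0)$ is finite and is not the largest cluster. This proves the lower bound, including the case $n=\infty$.

*Part 1.* Let $\ell=\lfloor(\log n/(2M))^{1/(d-1)}\rfloor$, and pack $n^{1-o(1)}$ disjoint cubes $Q_i$ of side $\ell$ into $\Lambda_n$. Let $E_i$ be the event that $Q_i$ is isolated and $|C^{(1)}_{Q_i}|\ge\ell^d/2$. Let $X$ be the number of events $E_i$ that occur. By (1) and (7), $\mathbb P(E_i)\ge\frac12n^{-1/2}$ for large $n$, so
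$$\mu:=\mathbb EX\ge n^{1/2-o(1)}.$$

For $i\ne j$, let $B_{ij}$ be the event that no open edge joins $Q_i$ to $Q_j$. Both $E_i$ and $E_j$ imply $B_{ij}$, and they are conditionally independent given $B_{ij}$. Hence $\mathbb P(E_i)\mathbb P(E_j)=\mathbb P(E_i\cap E_j)\mathbb P(B_{ij})$, and
$$\operatorname{Cov}(\mathbf 1_{E_i},\mathbf 1_{E_j})=\mathbb P(E_i\cap E_j)\,\mathbb P(B_{ij}^c)\le\mathbb P(E_i)\sum_{x\in Q_i,\,y\in Q_j}J_{y-x}.$$
Summing and using (7) gives $\operatorname{Var}X\le\mu(1+M\ell^{d-1})\le\mu(1+\log n)$.

If $X\ge2$, then $\Lambda_n$ contains two distinct clusters of size at least $\ell^d/2$. By Chebyshev's inequality, for large $n$,
$$\mathbb P\bigl(|C_n^{(2)}|<\ell^d/2\bigr)\le\mathbb P(X\le1)\le\frac{4(1+\log n)}{\mu}\le n^{-1/2+o(1)}.$$
Since $\ell^d$ has order $(\log n)^{1/\zeta}$, this and (6) prove part 1 with $\delta=1/3$.

### Law of large numbers

Let $I_n=\{x\in\Lambda_n:|C(x)|=\infty\}$. The edge law is a translation-invariant product measure and $|\Lambda_n|/n\to1$. So the ergodic theorem gives $|I_n|/n\to\mathbb P(|C(0)|=\infty)$ in probability. It remains to show that $\mathbb E|I_n\triangle C_n^{(1)}|=o(n)$.

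Fix $k\ge k_0(d)$ and $r\ge1$. Every $x\in I_n\triangle C_n^{(1)}$ falls into one of four cases.

- $x\in C_n^{(1)}$ and $|C_n^{(1)}|<k$. Fewer than $k$ vertices do this.
- $k\le|C(x)|<\infty$. By (5), this has probability at most $e^{-\kappa k^\zeta}$.
- $x\notin C_n^{(1)}$ and $|C_n(x)|\ge k$. By (4), this has probability at most $e^{-\kappa k^\zeta}$.
- $|C_n(x)|<k$ and $|C(x)|=\infty$. All but $o(n)$ vertices satisfy $x+\Lambda_r\subseteq\Lambda_n$. For those, the probability is at most $\eta_r:=\mathbb P(|C_r(0)|<k,\ |C(0)|=\infty)$.

Therefore
$$\limsup_{n\to\infty}\frac{\mathbb E|I_n\triangle C_n^{(1)}|}{n}\le2e^{-\kappa k^\zeta}+\eta_r.$$
Since $C_r(0)$ increases to $C(0)$, we have $\eta_r\to0$ as $r\to\infty$. Letting $r\to\infty$ and then $k\to\infty$ proves part 3. This completes the proof of Theorem 1. $\square$

**Remark.** The bounds (4)–(6) use only independence and (HD). The two families of kernels in [7, Remark 1.4] satisfy (HD) at high density, the first with $R$ large and the second with $R=1$. So the upper bounds hold for them without the integrability condition imposed there, as conjectured in [7]. The whole proof applies to any symmetric kernel $p_z\in[0,1)$ that satisfies (HD) and $\sum_z\|z\|_1p_z<\infty$.
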